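\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{An embedding theorem for Brody curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\area}{\operatorname{area}}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
A free, minimal action of $\C$ on a compact metrizable space is shown to embed in the space of Brody curves of some projective space exactly when it has finite mean dimension and carries an integral cohomology class whose energy, for every invariant measure, lies strictly between $0$ and $1$. We also prove a theorem on approximation by embeddings, with an optimal constant.
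\end{abstract}

\section{Introduction and statement of results}

The subject of this paper is the dynamics of entire holomorphic curves. If $f=[f_{0}:\cdots:f_{N}]$ is a holomorphic map from $\C$ to $\CP^{N}$, its spherical derivative $|df|$ is given by
\[
|df|^{2}=\frac{1}{4\pi}\Delta\log(|f_{0}|^{2}+\cdots+|f_{N}|^{2}).
\]
One calls $f$ a \emph{Brody curve} if $|df|\leq 1$ everywhere. With the topology of locally uniform convergence, these curves form a compact metrizable space $\B^{N}$, on which $\C$ acts by translation. We want to know which dynamical systems occur inside it.

Throughout, $(X,d)$ is a compact metric space with a continuous action of $\C$, written $(x,z)\mapsto x+z$. The action is assumed to be free and minimal, and we refer to such an $X$ simply as a \emph{system}. The set of invariant probability measures is $M(X)$. An \emph{embedding} of $X$ in $\B^{N}$ is a continuous, equivariant injection. A continuous equivariant map $\Phi:X\rightarrow\B^{N}$ is determined by the map $x\mapsto\Phi(x)(0)$ from $X$ to $\CP^{N}$, and limits of equivariant maps will mean uniform limits of the latter.

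Two invariants are involved. The first is Gromov's mean dimension \cite{Gr,LW}. Let $Q_{R}\subset\C$ be the square $[-R/2,R/2]^{2}$. Let $W(\epsilon,R)$ be the least dimension of a finite simplicial complex $P$ admitting a continuous map $p:X\rightarrow P$ such that $p(x)=p(y)$ implies $d(x+z,y+z)<\epsilon$ for all $z$ in $Q_{R}$. Then
\[
\mdim(X)=\sup_{\epsilon>0}\ \lim_{R\rightarrow\infty}R^{-2}W(\epsilon,R).
\]
The second is the \v{C}ech cohomology group $H^{2}(X,\Z)$, together with its pairing with $M(X)$. A class $c$ is the Chern class of a line bundle. This bundle has a connection along the orbits, whose curvature is a function $K$ on $X$, and the number
\[
\rho_{\mu}(c)=\int_{X}K\,d\mu,\qquad \mu\in M(X),
\]
depends only on $c$ and $\mu$. We call it the \emph{energy} of $c$. Details are in Section 2.

\begin{defn}
The \emph{class} of a continuous equivariant map $\Phi:X\rightarrow\B^{N}$ is the pull-back $c$ of the hyperplane class under $x\mapsto\Phi(x)(0)$. We put
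\[
\rho(\Phi)=\min_{\mu\in M(X)}\rho_{\mu}(c)=\min_{\mu\in M(X)}\int_{X}|d\Phi(x)|^{2}(0)\,d\mu(x).
\]
We say that $\Phi$ is \emph{strict} if $|d\Phi(x)|<1$ everywhere, for every $x$ in $X$.
\end{defn}

Our main result solves the embedding problem for free, minimal actions.

\begin{thm}
\label{thm:main}
Let $X$ be a system and let $c$ be in $H^{2}(X,\Z)$. There is an embedding of $X$ in some $\B^{N}$ having class $c$ if and only if $\mdim(X)$ is finite and
\begin{equation}
\label{eq:class}
0<\rho_{\mu}(c)<1\qquad\text{for all }\mu\text{ in }M(X).
\end{equation}
In particular, $X$ embeds in some $\B^{N}$ if and only if its mean dimension is finite and some class satisfies \eqref{eq:class}.
\end{thm}

This is a dynamical form of Kodaira's embedding theorem. It is deduced from the following form of Whitney's. For $N>n$ we regard $\B^{n}$ as a subset of $\B^{N}$.

\begin{thm}
\label{thm:whitney}
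Let $X$ be a system and let $\Phi:X\rightarrow\B^{n}$ be a strict, continuous equivariant map. If $N>n$ and
\[
\mdim(X)<(N+1)\rho(\Phi),
\]
then $\Phi$ is a limit of embeddings of $X$ in $\B^{N}$.
\end{thm}

Tsukamoto \cite{Ts}, following work with Matsuo \cite{MT}, proved that the mean dimension of $\B^{N}$ is $2(N+1)$ times the largest energy density of a Brody curve in $\CP^{N}$. Thus the bound above is of the expected shape, namely half of the available dimension. We do not know whether $N=n$ can be allowed. The constant $N+1$ cannot be increased.

\begin{thm}
\label{thm:sharp}
Let $N\geq 2$ and $\epsilon>0$. There are a system $X$ and a strict, continuous equivariant map $\Phi:X\rightarrow\B^{1}$, with $\mdim(X)<(N+1+\epsilon)\rho(\Phi)$, which is not a limit of embeddings of $X$ in $\B^{N}$.
\end{thm}

Here are two consequences of Theorem \ref{thm:main}. For the first, pull back the class of degree one from the torus.

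\begin{cor}
Suppose that a system has as a factor a torus $\C/\Lambda$ of area greater than $1$. Then it embeds in some $\B^{N}$ if and only if its mean dimension is finite.
\end{cor}

For the second, let $Y$ be the quotient of $PSL_{2}(\R)$ by the $(2,3,7)$ triangle group. This is a homology sphere, and its horocycle flow is minimal \cite{He}, hence free. The product action of $\R^{2}$ on $Y\times Y$ is free and minimal, and $H^{2}(Y\times Y,\Z)=0$.

\begin{cor}
There is a smooth system on a closed six-dimensional manifold which embeds in no $\B^{N}$.
\end{cor}

There are two lines of earlier work. Ghys \cite{Gh}, Gromov \cite{Gr} and Deroin \cite{De} constructed holomorphic maps from laminations to projective space, and embeddings of finite-dimensional laminations, using high powers of a positive line bundle. Here $X$ may be infinite-dimensional, and \eqref{eq:class} rules out taking high powers. On the other side, the embedding problem for the shifts on $([0,1]^{D})^{G}$ was solved, with the optimal constant $D/2$, for minimal actions of $\Z$ by Gutman and Tsukamoto \cite{GT}, after Lindenstrauss \cite{Li}, and for free, minimal actions of $\Z^{k}$ by Gutman, Qiao and Tsukamoto \cite{GQT}. For recent extensions to other groups, see \cite{Na,GL}. Those targets are linear, and no cohomological condition appears. We are not aware of an earlier characterization for $\B^{N}$, even for finite-dimensional $X$.

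Several of our tools come from these sources. Sections are built by superposing decaying sections on orbits, as in \cite{Gr,De}, and the weight used for interpolation is that of Berndtsson and Ortega-Cerd\`{a} \cite{BO}. The tessellations are those of Gutman, Lindenstrauss and Tsukamoto \cite{GLT}. The plan of recording the tessellation in the image, and then using Baire category and general position, is from \cite{GT,GQT}; recording it on a marker set is an idea of Naryshkin \cite{Na}. The new points include the use of a metric with band-limited curvature, which makes all $N+1$ homogeneous coordinates available, and the use of Jensen's formula to recover the part of an orbit near the boundaries of the tiles.

Section 2 sets up line bundles on $X$, states three theorems about them, and derives Theorem \ref{thm:main}. The three theorems are proved in Sections 3 and 4. Section 5 concerns tessellations of the plane and Section 6 concerns markers. These are combined in Section 7 to prove Theorem \ref{thm:whitney}, and Theorem \ref{thm:sharp} is proved in Section 8.

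\section{Preliminaries}

We write $B(z,r)$ for an open disc in $\C$. A set is \emph{$M$-separated} if distinct points of it are at distance at least $M$. A subset of $\C$ is \emph{$M$-dense} if it meets every disc of radius $M$. For $\Sigma\subset X$, let
\[
\Lambda_{\Sigma}(x)=\{z\in\C\mid x+z\in\Sigma\}.
\]
Integrals over $\C$ are with respect to area. A function on $X$ is \emph{smooth} if all its derivatives along the orbits exist and are continuous on $X$. Smooth functions are dense, by convolution.

It follows that every complex line bundle $L$ on $X$ is the range of a smooth projection-valued function $\Pi$. It has a Hermitian metric and unitary connections along the orbits, $\nabla_{j}=\Pi\partial_{j}+i\alpha_{j}$, where $\alpha_{1},\alpha_{2}$ are smooth and real. From now on a line bundle comes with such a connection. Its \emph{curvature} is the function $K$ defined by $[\nabla_{1},\nabla_{2}]=-2\pi iK$. The curvatures of two connections differ by a sum of derivatives, and isomorphisms of bundles can be smoothed, so $\int K\,d\mu$ depends only on the Chern class.

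Put $\dbar=\frac{1}{2}(\nabla_{1}+i\nabla_{2})$. For continuous sections $u$ and $\alpha$, the equation $\dbar u=\alpha$ is understood in the sense of distributions on each orbit. The continuous sections with $\dbar u=0$ form a separable Banach space $H^{0}(X,L)$ in the supremum norm.

Let $\tau(x,z):L_{x}\rightarrow L_{x+z}$ be parallel transport along the line segment. A section $u$ is represented on the orbit of $x$ by the function $u^{x}(z)=\tau(x,z)^{-1}u(x+z)$, with values in $L_{x}$. In this trivialization the connection is
\begin{equation}
\label{eq:gauge}
d+\pi k_{x}(z)(z\,d\bar{z}-\bar{z}\,dz),\qquad k_{x}(z)=\int_{0}^{1}tK(x+tz)\,dt,
\end{equation}
and $\dbar$ is the operator $D_{x}=\partial/\partial\bar{z}+\pi zk_{x}(z)$. A local holomorphic frame $e$ satisfies $\Delta\log|e|=-2\pi K$.

Using the logarithmic potential of $K$ times a cut-off function, we obtain on each disc of radius $2$ a holomorphic frame for which $\log|e|$ is bounded in terms of $\sup|K|$. Its derivatives up to any order are bounded in terms of those of $K$. So Cauchy's estimates hold uniformly for holomorphic sections. Likewise the Cauchy--Pompeiu formula gives, for functions $w$ with values in $\C^{m}$,
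\begin{equation}
\label{eq:local}
|w(z)|\leq C\Big(\|w\|_{L^{2}(B(z,1))}+\sup_{B(z,1)}|D_{x}w|\Big),
\end{equation}
where $C$ depends only on $\sup|K|$. None of these constants depends on $m$.

If $s$ in $H^{0}(X,L)^{N+1}$ vanishes nowhere, then $\Phi_{s}(x)(z)=[s(x+z)]$ defines an equivariant family of holomorphic curves, whose class is that of $L$, and
\begin{equation}
\label{eq:energy}
|d\Phi_{s}(x)|^{2}(0)=K(x)+\frac{1}{2\pi}\Delta\log|s|(x).
\end{equation}
By Cauchy's estimates, the set of $s$ for which $\Phi_{s}$ is defined and strict is open. Conversely, every continuous equivariant map to $\B^{N}$ is of the form $\Phi_{s}$, where $L$ is the pull-back of $\mathcal{O}(1)$ and $|s|=1$.

Let $\beta\geq 0$ be a radial Schwartz function on $\C$ of integral $1$, and put
\[
\beta_{r}(z)=r^{-2}\beta(z/r),\qquad G_{r}(z)=\int_{|\zeta|>|z|}\log\frac{|\zeta|}{|z|}\,\beta_{r}(\zeta)\,d\zeta .
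\]
The function $G_{r}$ is non-negative and integrable, $G_{r}+\log|z|$ is smooth, and $\Delta G_{r}=2\pi(\beta_{r}-\delta_{0})$.

\begin{lemma}
\label{lemma:average}
The metric of $L$ can be changed, without changing $\dbar$, so that the curvature becomes $K*\beta_{r}(x)=\int K(x-z)\beta_{r}(z)\,dz$. If an open interval contains $\int K\,d\mu$ for all $\mu$ in $M(X)$, then it contains the range of $K*\beta_{r}$ for all large $r$.
\end{lemma}

\begin{proof}
Multiply the norm by $\exp(-K*G_{r})$ and take the unitary connection with the same $\dbar$. For the second statement, every weak* limit, as $r\rightarrow\infty$, of measures $\int\beta_{r}(z)\delta_{x_{r}-z}\,dz$ is invariant.
\end{proof}

Unless we say otherwise, $\beta$ is one fixed such function, supported in $B(0,1)$. The following three theorems are proved in the next two sections.

\begin{thm}
\label{thm:dbar}
Suppose that $0<\kappa\leq K\leq 1/\kappa$. For each continuous section $\alpha$ of $L\otimes\C^{m}$ there is a continuous section $u$ with $\dbar u=\alpha$ and $\|u\|\leq C\|\alpha\|$, where $C$ depends only on $\kappa$.
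\end{thm}

\begin{thm}
\label{thm:interp}
Let $\kappa,\ell,r>0$ and let $\Sigma\subset X$ be compact. Suppose that, for every $x$ in $X$, the set $\Lambda_{\Sigma}(x)$ is $\ell$-separated and
\[
\kappa+\sum_{\lambda\in\Lambda_{\Sigma}(x)}\beta_{r}(\lambda)\leq K(x)\leq 1/\kappa .
\]
Then each continuous section $v$ of $L$ over $\Sigma$ extends to an element of $H^{0}(X,L)$ of norm at most $C\|v\|$, where $C$ depends only on $\kappa,\ell$ and $r$.
\end{thm}

\begin{thm}
\label{thm:exist}
Every class satisfying \eqref{eq:class} is the class of a strict, continuous equivariant map from $X$ to some $\B^{n}$.
\end{thm}

Let us see that Theorem \ref{thm:main} follows from Theorems \ref{thm:exist} and \ref{thm:whitney}. If $\mdim(X)$ is finite and \eqref{eq:class} holds, take the map $\Phi$ of Theorem \ref{thm:exist}. Then $\rho(\Phi)>0$, so Theorem \ref{thm:whitney} applies for large $N$. An embedding sufficiently close to $\Phi$ has class $c$.

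Conversely, let $\Phi$ be an embedding of class $c$. Since $\B^{N}$ has finite mean dimension \cite{Gr,Ts}, so does $X$. Each $\mu$ in $M(X)$ has full support. If $\rho_{\mu}(c)=0$, all the curves $\Phi(x)$ are constant, which is impossible for an embedding of a free action. If $\rho_{\mu}(c)=1$, then $|d\Phi(x)|$ is identically $1$. For suitable homogeneous coordinates we then have $\sum_{j}|f_{j}(z)|^{2}=e^{\pi|z|^{2}}$, and hence $\sum_{j}f_{j}(z)\overline{f_{j}(\zeta)}=e^{\pi z\bar{\zeta}}$. The kernel on the left has finite rank and the one on the right does not. (This argument is Calabi's \cite{Ca}.) Therefore \eqref{eq:class} holds.

\section{Holomorphic sections}

We first work on one orbit. We use H\"{o}rmander's estimate \cite[Section 4.4]{Ho} in the following form: if $\phi$ is subharmonic on $\C$ and $\Delta\phi\geq\kappa>0$, then for each $g$ in $L^{2}(e^{-\phi})$ the equation $\partial f/\partial\bar{z}=g$ has a solution with $\int|f|^{2}e^{-\phi}\leq 4\kappa^{-1}\int|g|^{2}e^{-\phi}$.

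\begin{lemma}
\label{lemma:leaf}
Assume the hypotheses of Theorem \ref{thm:interp}, with $\Sigma$ possibly empty. Let $x$ be in $X$ and let $\alpha:\C\rightarrow\C^{m}$ be continuous and supported in $B(0,1)$, with $|\alpha|\leq 1$ and $\alpha=0$ within distance $\ell/4$ of $\Lambda_{\Sigma}(x)$. Then there is a continuous $w$ with
\[
D_{x}w=\alpha,\qquad w|_{\Lambda_{\Sigma}(x)}=0,\qquad|w(z)|\leq Ce^{-\kappa|z|},
\]
where $C$ depends only on $\kappa,\ell$ and $r$.
\end{lemma}

\begin{proof}
Choose a nowhere zero function $e$ on $\C$ with $D_{x}e=0$, and put
\[
\phi(z)=-2\log|e(z)|-2\sum_{\lambda\in\Lambda_{\Sigma}(x)}G_{r}(z-\lambda)-2\kappa\sqrt{1+|z|^{2}} .
\]
The sum is locally finite, because $G_{r}$ vanishes outside $B(0,r)$. The hypothesis, at the points $x+z$, gives $\Delta\phi\geq 4\pi\kappa-4\kappa\geq\kappa$. Apply H\"{o}rmander's estimate to the components of $\alpha/e$ and multiply the solution by $e$. The sum is uniformly bounded on the support of $\alpha$, so we obtain $w$ with $D_{x}w=\alpha$ and
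\[
\int|w(z)|^{2}\exp\Big(2\kappa|z|+2\sum_{\lambda}G_{r}(z-\lambda)\Big)dz\leq C .
\]
Near $\lambda$ the weight is comparable to $|z-\lambda|^{-2}$, so $w(\lambda)=0$. As $G_{r}\geq 0$, the pointwise bound follows from \eqref{eq:local}.
\end{proof}

To pass from orbits to $X$, let $W(p,z)\in L_{p}\otimes\C^{m}$ be continuous and compactly supported on $X\times\C$, and define a continuous section by
\[
\mathcal{A}W(x)=\int\tau(x-z,z)W(x-z,z)\,dz .
\]
On each orbit, this is the integral over $p$ of the sections represented by $W(p,\cdot)$. Hence, if $DW(p,z)=(D_{p}W(p,\cdot))(z)$ is also continuous,
\[
\dbar\mathcal{A}W=\mathcal{A}(DW).
\]
For $A\geq 3$, let $\chi_{A}$ be a smooth function with values in $[0,1]$, equal to $1$ on $B(0,A-1)$, supported in $B(0,A)$ and with gradient at most $2$.

\begin{proof}[Proof of Theorem \ref{thm:dbar}]
Let $\|\alpha\|=1$. For $p$ in $X$, Lemma \ref{lemma:leaf} gives $w_{p}$ with $D_{p}w_{p}=\beta\alpha^{p}$ and $|w_{p}(z)|\leq Ce^{-\kappa|z|}$. For a large $A$ depending only on $\kappa$, the error $|D_{p}(\chi_{A}w_{p})-\beta\alpha^{p}|$ is bounded by a fixed function of integral less than $1/4$. Identify the fibres near $p$ by a unit frame. For $p'$ near $p$, replacing $D_{p}$ and $\alpha^{p}$ by $D_{p'}$ and $\alpha^{p'}$ adds an error which is supported in $B(0,A)$ and is less than $(4\pi A^{2})^{-1}$.

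A partition of unity in the variable $p'$ now yields $W$ with
\[
|W(p,z)|\leq Ce^{-\kappa|z|},\qquad|DW(p,z)-\beta(z)\alpha^{p}(z)|\leq E(z),
\]
where $\int E\leq 1/2$. The operator $\mathcal{A}$ sends $\beta(z)\alpha^{p}(z)$ to $\alpha$. So $u_{0}=\mathcal{A}W$ satisfies $\|u_{0}\|\leq C$ and $\|\dbar u_{0}-\alpha\|\leq 1/2$. Repeat with $\alpha-\dbar u_{0}$ in place of $\alpha$ and sum the resulting series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interp}]
We may assume that $\ell\leq 1$ and that $v$ is a continuous section on $X$ of norm at most $1$. Constants $C$ depend only on $\kappa,\ell,r$. For $p$ in $\Sigma$, take a solution of $D_{p}e=0$ on $B(0,1)$ with $e(0)=1$ and $|e|\leq C$. Multiply it by a cut-off function equal to $1$ on $B(0,\ell/4)$ and supported in $B(0,\ell/2)$, and correct the error by Lemma \ref{lemma:leaf}. This gives a scalar function $w_{p}$ with $D_{p}w_{p}=0$, $w_{p}(0)=1$ and $|w_{p}(z)|\leq Ce^{-\kappa|z|}$, which vanishes on $\Lambda_{\Sigma}(p)\setminus\{0\}$.

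Let $\eta>0$ and take $A$ large. If $p'$ is near $p$, every point of $\Lambda_{\Sigma}(p')\cap B(0,A)$ is near $\Lambda_{\Sigma}(p)$, since $\Sigma$ is compact. So the function $w=\chi_{A}w_{p}$ has the following properties, for all $p'$ in a neighbourhood of $p$:
\begin{enumerate}
\item $|w(z)|\leq Ce^{-\kappa|z|}$ and $|D_{p'}w(z)|\leq\eta e^{-\kappa|z|/2}$,
\item $|w(\lambda)|\leq\eta e^{-\kappa|\lambda|/2}$, for $\lambda$ in $\Lambda_{\Sigma}(p')$ with $|\lambda|>\ell/2$,
\item $|w(\lambda)\tau(p',\lambda)v(p')-v(p'+\lambda)|\leq\eta$, for $\lambda$ in $\Lambda_{\Sigma}(p')$ with $|\lambda|\leq\ell/2$.
\end{enumerate}
These conditions are convex in $w$. By a partition of unity we get functions $W_{0}(p',\cdot)$ satisfying them, depending continuously on $p'$ in an open set $U\supset\Sigma$.

Shrink $U$ so that, if $x$ and $x+z$ are in $U$ and $|z|\leq\ell/2$, then $|z|<\ell/8$. Each set $\Lambda_{U}(x)$ is then a union of \emph{clusters} of diameter at most $\ell/8$, with points of different clusters more than $\ell/2$ apart. Let $\psi_{0}\geq 0$ be continuous, supported in $U$ and equal to $1$ on $\Sigma$, and put
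\[
m(x)=\int_{|z|\leq\ell/2}\psi_{0}(x+z)\,dz,\qquad\psi=\frac{\psi_{0}}{\max(m,\min_{\Sigma}m)} .
\]
The function $m$ is constant on each cluster. Hence the integral of $\psi$ over a cluster is at most $1$, and is equal to $1$ if the cluster meets $\Lambda_{\Sigma}(x)$. In particular, $\int\psi(x-z)e^{-\kappa|z|/2}dz\leq C$.

Let $t=\mathcal{A}(\psi vW_{0})$. Property 1 gives $\|t\|\leq C$ and $\|\dbar t\|\leq C\eta$. Properties 2 and 3 give $|t-v|\leq C\eta$ on $\Sigma$. Correcting $t$ by Theorem \ref{thm:dbar}, with $\eta$ small, we obtain a holomorphic section of norm at most $C$ which is within $1/2$ of $v$ on $\Sigma$. Iteration finishes the proof.
\end{proof}

\section{Brody curves in a given class}

Here we prove Theorem \ref{thm:exist}. By \eqref{eq:energy}, we need a finite family of sections whose norm is nearly constant. It will be assembled from Gaussians, in the manner of Donaldson's peak sections \cite{Do}.

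Let $L$ have class $c$, and choose $\kappa>0$ so that all the numbers $\rho_{\mu}(c)$ lie in $(\kappa,1-\kappa)$. By Lemma \ref{lemma:average}, for each large $r$ there is a metric whose curvature $K$ takes values in this interval. Each derivative of $K$ tends uniformly to zero as $r\rightarrow\infty$. Put
\[
w(p,z)=\chi_{A}(z)K(p)^{1/2}e^{-\pi K(p)|z|^{2}/2}.
\]
If $K$ were constant and $\chi_{A}$ were omitted, $w(p,\cdot)$ would be annihilated by $D_{p}$ and would have $L^{2}$-norm $1$. So, given $\eta>0$, we may choose $A$, and then $r$, so that for all $x$
\begin{equation}
\label{eq:gauss}
\Big|\int w(x-z,z)^{2}dz-1\Big|<\eta,\qquad\int|Dw(x-z,z)|^{2}dz<\eta^{2}.
\end{equation}

Let $0<\epsilon<1$. By freeness, $X$ has an open cover $U_{0},\ldots,U_{n}$, with a unit frame $e_{j}$ of $L$ on $U_{j}$, such that if $x$ and $x+z$ are in $U_{j}$ and $|z|\leq 3A$, then
\[
|z|<\epsilon,\qquad|\tau(x,z)e_{j}(x)-e_{j}(x+z)|<\epsilon .
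\]
Thus the returns to $U_{j}$ fall into clusters of diameter at most $\epsilon$, at most one of which meets a given disc of radius $A$. Let $(\psi_{j})$ be a partition of unity subordinate to this cover, let $m_{j}(x)=\int_{|z|\leq 1}\psi_{j}(x+z)\,dz$, and put
\[
t_{j}=\mathcal{A}\Big(\frac{\psi_{j}e_{j}w}{\max(m_{j},\eta/(n+1))^{1/2}}\Big),\qquad t=(t_{0},\ldots,t_{n}).
\]

Fix $x$. The integral defining $t_{j}(x)$ involves at most one cluster, on which $m_{j}$ is constant and equal to the integral of $\psi_{j}$. By the Cauchy--Schwarz inequality,
\[
|t_{j}(x)|^{2}\leq\int\psi_{j}(x-z)w(x-z,z)^{2}dz,
\]
and the same holds for $\dbar t_{j}$, with $|Dw|$ in place of $w$. On the cluster, the vector $\tau(x-z,z)e_{j}(x-z)w(x-z,z)$ varies by at most a quantity $\omega(\epsilon)$ which tends to zero with $\epsilon$, independently of $x$ and the cover. If $m_{j}\geq\eta/(n+1)$ there, the two sides of the last inequality differ by at most $\omega(\epsilon)^{2}m_{j}$. Otherwise both sides are at most $\eta/(n+1)$, since $w\leq 1$. The relevant values of $m_{j}$ have sum at most $\pi(A+1)^{2}$. Summing over $j$ and using \eqref{eq:gauss}, we find, for small $\epsilon$, that
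\[
\big||t|^{2}-1\big|<3\eta,\qquad|\dbar t|<\eta .
\]

By Theorem \ref{thm:dbar}, there is $s$ in $H^{0}(X,L)^{n+1}$ with $\big||s|-1\big|\leq C\eta$, where $C$ depends only on $\kappa$. For small $\eta$, Cauchy's estimates bound the third derivatives of $\log|s|$ independently of $\eta$ and $n$. Taylor's formula then shows that $\Delta\log|s|$ tends uniformly to zero with $\eta$. Since $K<1-\kappa$, it follows from \eqref{eq:energy} that $\Phi_{s}$ is strict for small $\eta$. This proves Theorem \ref{thm:exist}.

\section{Tessellations of $\C$}

Following \cite{GLT}, we tessellate the plane by slicing a Voronoi tessellation of three-dimensional space. This will allow a centre to disappear continuously, by rising to infinite height.

Let $\mathcal{P}\subset\C\times[0,\infty)$ be $M$-separated, and suppose that its points of height $0$ are $M_{1}$-dense in $\C$. For $u$ in $\mathcal{P}$ and $\xi$ in $\C\times\R$, put
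\[
\delta_{u}(\xi)=\inf_{u'\in\mathcal{P}\setminus\{u\}}\frac{|\xi-u'|^{2}-|\xi-u|^{2}}{2|u-u'|}.
\]
The fraction is the signed distance from $\xi$ to the bisector of $u$ and $u'$. So $\delta_{u}$ is concave and $1$-Lipschitz, $\delta_{u}(u)\geq M/2$, and $\delta_{u'}\leq-\delta_{u}$ for $u'\neq u$. The Voronoi cell of $u$ is $\{\delta_{u}\geq 0\}$.

\begin{lemma}
\label{lemma:tess}
Given $R,\theta>0$, there is $M$ with the following property. For each $M_{1}$ there are $H,D>0$ such that, for every $\mathcal{P}$ as above,
\begin{enumerate}
\item $\delta_{u}(z,-H)\geq-5R$ implies $|(z,-H)-u|\leq D$,
\item for all sufficiently large $t$,
\[
\sum_{u\in\mathcal{P}}\area\{z\in B(0,t)\mid|\delta_{u}(z,-H)|\leq 5R\}\leq\theta\pi t^{2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $b>1$ with $b^{2}-b^{-2}<\theta$ and then $M$ with $(b-1)M/(4b)>5R$. Put $H=M_{1}+10R$ and $D=(b+1)H$.

Let $\xi=(z,-H')$, where $0<H'\leq bH$, and suppose $\delta_{u}(\xi)\geq-5R$. Take $u'$ in $\mathcal{P}$ with $|\xi-u'|\leq H'+M_{1}$. Then
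\[
|\xi-u|^{2}-|\xi-u'|^{2}\leq 10R|u-u'|\leq 10R(|\xi-u|+|\xi-u'|),
\]
so $|\xi-u|\leq H'+H\leq D$. This proves the first part, and shows that the height $h$ of $u$ is at most $H$.

Let $V_{u}(H')=\{z\mid\delta_{u}(z,-H')\geq 0\}$. Suppose $h\leq H$, and consider the homothety with centre $u$ taking the plane at height $-H$ to that at height $-H/b$, and the one taking height $-bH$ to height $-H$. Their ratios are $(h+H/b)/(h+H)$ and $(h+H)/(h+bH)$. Each ratio $\lambda$ satisfies $\lambda\geq 1/b$ and $1-\lambda\geq(b-1)/(2b)$. By concavity,
\[
\delta_{u}(\lambda\xi+(1-\lambda)u)\geq\lambda\delta_{u}(\xi)+(1-\lambda)M/2>\lambda\delta_{u}(\xi)+5R .
\]
So the first homothety maps $\{\delta_{u}(\cdot,-H)\geq-5R\}$ into $V_{u}(H/b)$, and the second maps $V_{u}(bH)$ into $\{\delta_{u}(\cdot,-H)>5R\}$. Therefore
\[
\area\{|\delta_{u}(\cdot,-H)|\leq 5R\}\leq b^{2}\area V_{u}(H/b)-b^{-2}\area V_{u}(bH).
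\]
If $h>H$, all three sets are empty. Sum over those $u$ which lie above the closed disc of radius $t+D$. For each $H'$ the sets $V_{u}(H')$ tile the plane, so the sum is at most $b^{2}\pi(t+2D)^{2}-b^{-2}\pi t^{2}$.
\end{proof}

Information near the boundaries of the tiles will be carried into their interiors by means of the next lemma. It replaces the combinatorial allocation used for this purpose in \cite{GT,GQT}.

\begin{lemma}
\label{lemma:jensen}
Let $Y\subset\C$ have a bounded number of points in each unit disc, let $(a_{z})_{z\in Y}$ be bounded, and let $f(\zeta)=\sum_{z\in Y}a_{z}(\zeta-z)^{-3}$. Suppose that, for all large $t$, the disc $B(0,t)$ contains at most $\theta\pi t^{2}$ points of $Y$ and at least $\theta'\pi t^{2}$ zeros of $f$, where $\theta'>3\theta$. Then every $a_{z}$ is zero.
\end{lemma}

\begin{proof}
The series defines a meromorphic function, and
\[
\log|f(\zeta)|\leq C+3\sum_{z\in Y,\ |z-\zeta|<1}\log\frac{1}{|\zeta-z|}.
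\]
So the mean of $\log|f|$ on the circle $|\zeta|=t$ is bounded above for $t\geq 1$. If $f$ were not identically zero, Jensen's formula would make this mean at least $(\theta'-3\theta)\pi t^{2}/2-O(\log t)$.
\end{proof}

\section{Markers}

We now assume the hypotheses of Theorem \ref{thm:whitney}. The purpose of this section is to perturb $\Phi$ so that the curve of a point $x$ determines the visits of $x$ to a small cross-section, and the curvature along its orbit. It must continue to do so after many further perturbations.

Write $\Phi=\Phi_{s}$, with $s=(s_{0},\ldots,s_{n})$ in $H^{0}(X,L)^{n+1}$. Choose $\ell,\eta>0$ and $0<\kappa<1$ with
\begin{equation}
\label{eq:constants}
\ell^{-2}+3\kappa<\rho(\Phi),\qquad\mdim(X)+3\eta<(N+1)(\ell^{-2}-2\eta).
\end{equation}
Call a metric on $L$ \emph{admissible} if $\ell^{-2}+3\kappa\leq K\leq 1$. Such metrics are obtained by applying Lemma \ref{lemma:average} to the metric with $|s|=1$.

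By a \emph{grid} we mean the set of centres of a family of translates of $Q_{\ell}$ with disjoint interiors. Comparing a sum with an integral, we may fix $r$ so large that $\beta_{r}\leq\kappa/3$ and the sum of $\beta_{r}$ over any grid is at most $\ell^{-2}+\kappa$. Fix $M_{0}\geq\max(2r,\ell)$ with $60M_{0}^{-2}<\eta$. For an admissible metric, the inequalities in Theorem \ref{thm:interp} then hold whenever each $\Lambda_{\Sigma}(x)$ lies in the union of a grid, an $M_{0}$-separated set and two further points.

As $\rho(\Phi)>0$, we may renumber the coordinates and find $x_{*}$ such that $s_{0}(x_{*})\neq 0$ and the function $w=s_{1}/s_{0}$ has derivative $w'(x_{*})\neq 0$ along the orbit. Using freeness, choose $0<a\leq\ell$, a compact neighbourhood $V$ of $x_{*}$ and an open set $V'\supset V$ such that
\begin{enumerate}
\item $s_{0}\neq 0$ and $|w'-w'(x_{*})|<|w'(x_{*})|$ on $V+\overline{B(0,a)}$,
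\item if $x$ and $x+z$ are in $V'$ and $|z|\leq M_{0}$, then $|z|<a$.
\end{enumerate}
The first condition makes $z\mapsto w(x+z)$ injective on $B(0,a)$, for $x$ in $V$. Put
\[
S=\{x\in V\mid w(x)=w(x_{*})\},\qquad S^{\circ}=S\cap\operatorname{int}V .
\]
Each $\Lambda_{S}(x)$ is $M_{0}$-separated. By Hurwitz's theorem, if $x+z$ is in $S^{\circ}$ and $x_{k}\rightarrow x$, there are $z_{k}\rightarrow z$ with $x_{k}+z_{k}$ in $S^{\circ}$ for large $k$. So, for any non-empty relatively open set $S'\subset S^{\circ}$, the set $S'+B(0,a)$ is open in $X$. By minimality and compactness, the sets $\Lambda_{S'}(x)$ are then $M_{1}$-dense, for some $M_{1}$ independent of $x$.

Let $H_{S}$ be the space of elements of $H^{0}(X,L)$ which vanish on $S$.

\begin{lemma}
\label{lemma:peak}
There is $\sigma$ in $H_{S}$ such that $g=|\sigma|/|s|$ has maximum $1$, attained at a single point $x_{0}$ of $X$.
\end{lemma}

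\begin{proof}
If $x$ and $y$ are distinct points outside $S$, Theorem \ref{thm:interp}, applied to $S\cup\{x,y\}$ with a suitable separation constant, gives an element of $H_{S}$ vanishing at $y$ and not at $x$. Give $H_{S}$ the norm $\max|\sigma|/|s|$. By Mazur's theorem \cite[Theorem 1.20]{Ph}, the norm of a separable Banach space is G\^{a}teaux differentiable on a dense set. So some $\sigma$ of norm $1$ has only one norming functional. Each point $x$ with $g(x)=1$ gives a norming functional $\sigma'\mapsto\sigma'(x)/\sigma(x)$, and different points give different functionals.
\end{proof}

Choose $z_{1}$ so that $x_{1}=x_{0}+z_{1}$ is in $S^{\circ}$. By compactness, there is $\eta_{0}>0$ such that
\begin{equation}
\label{eq:peak}
g(y-z_{1})>1-3\eta_{0}\quad\text{implies}\quad y\in S^{\circ}+B(0,a).
\end{equation}
Choose $r_{0}>0$ so that $d(x,x_{1})<r_{0}$ implies that $x$ is in the interior of $V$ and $g(x-z_{1})>1-\eta_{0}$. Our set of \emph{markers} is
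\[
S_{0}=\{x\in S\mid d(x,x_{1})<r_{0}\}.
\]

We now fix the metric of $L$ for the rest of the proof. Apply Lemma \ref{lemma:average} with, in place of $\beta$, a non-negative radial Schwartz function whose Fourier transform has compact support, and at a very large scale. The resulting metric is admissible. For $x,y$ in $X$, the bounded function $F(z)=K(x+z)-K(y+z)$ has its spectrum in an arbitrarily small disc, independent of $x$ and $y$. Let the sets $\Lambda_{S_{0}}(x)$ be $M_{1}$-dense. By Bernstein's inequality, we may arrange that $\sup|\nabla F|\leq(2M_{1})^{-1}\sup|F|$. It follows that
\begin{equation}
\label{eq:band}
F=0\text{ on }\Lambda_{S_{0}}(x)\quad\text{implies}\quad F=0\text{ on }\C .
\end{equation}

\begin{prop}
\label{prop:markers}
Arbitrarily close to $(s_{0},\ldots,s_{n},0,\ldots,0)$ there is an element $s^{*}$ of $H^{0}(X,L)^{N+1}$ for which some open ball $\mathcal{U}$ about $0$ in $H_{S}^{N+1}$ has the following property. For $t$ in $\mathcal{U}$ and $\tilde{s}=s^{*}+t$, the map $\Phi_{\tilde{s}}$ is defined and strict, and whenever $\Phi_{\tilde{s}}(x)=\Phi_{\tilde{s}}(y)$,
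\begin{enumerate}
\item $\Lambda_{S_{0}}(x)=\Lambda_{S_{0}}(y)$, and $d(x+\lambda,x_{1})=d(y+\lambda,x_{1})$ for $\lambda$ in this set,
\item there are unitary maps $J_{z}:L_{x+z}\rightarrow L_{y+z}$, commuting with parallel transport, and a constant $h$, such that $\tilde{s}(y+z)=hJ_{z}\tilde{s}(x+z)$ for all $z$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{thm:interp}, there is $\sigma'$ in $H^{0}(X,L)$ which is equal on $S$ to $(d(\cdot,x_{1})+iK)s_{0}$. Choose $b'>0$ with $b'|\sigma'|<\eta_{0}|s|/2$. Since $N>n$, we may put
\[
s^{*}=(s_{0},\ldots,s_{n},0,\ldots,0,b(\sigma+b'\sigma')),
\]
where $b>0$ is so small that $\Phi_{s^{*}}$ is strict. Take $\mathcal{U}$ so small that, for $t$ in $\mathcal{U}$, the map $\Phi_{\tilde{s}}$ is strict, the function
\[
\tilde{g}=\frac{|\tilde{s}_{N}|}{b\,|(\tilde{s}_{0},\ldots,\tilde{s}_{n})|}
\]
is within $\eta_{0}$ of $g$, and $\tilde{w}=\tilde{s}_{1}/\tilde{s}_{0}$ is defined and satisfies $|\tilde{w}'-w'(x_{*})|<|w'(x_{*})|$ on $V+\overline{B(0,a)}$.

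Suppose that $\Phi_{\tilde{s}}(x)=\Phi_{\tilde{s}}(y)$ and, to begin with, that $x$ is in $S_{0}$. Then $\tilde{g}(y-z_{1})=\tilde{g}(x-z_{1})$, so $g(y-z_{1})>1-3\eta_{0}$. By \eqref{eq:peak}, $y=y'+z$ with $y'$ in $S^{\circ}$ and $|z|<a$. As $t$ vanishes on $S$,
\[
\tilde{w}(y'+z)=\tilde{w}(x)=w(x_{*})=\tilde{w}(y').
\]
Injectivity gives $z=0$, so $y$ is in $S$. On $S$ we have $\tilde{s}_{N}/\tilde{s}_{0}=bb'(d(\cdot,x_{1})+iK)$. Hence $d(y,x_{1})=d(x,x_{1})$ and $K(y)=K(x)$.

For general $x$ and $y$, apply this at each marker in either orbit. We obtain the first statement and, by \eqref{eq:band}, the equality $K(x+z)=K(y+z)$ for all $z$. Identify $L_{x}$ and $L_{y}$ unitarily with $\C$. By \eqref{eq:gauge}, the connections on the two orbits coincide, and this defines $J_{z}$. Since the curves agree, $\tilde{s}^{y}(z)=h(z)\tilde{s}^{x}(z)$ for a bounded function $h$. Since $D_{x}=D_{y}$, the function $h$ is holomorphic, and so it is constant.
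\end{proof}

\section{Construction of embeddings}

We need a projective version of a familiar general position argument; compare \cite{Li,GT}.

\begin{lemma}
\label{lemma:position}
Let $Z$ be a compact metric space, let $Q$ be a finite simplicial complex, and let $q:Z\rightarrow Q$ and $v:Z\rightarrow\C^{k}$ be continuous. Suppose that $\|v(x)-v(y)\|_{\infty}<\nu$ whenever $q(x)=q(y)$. There is a continuous $\Psi:Q\rightarrow\C^{k}$ with $\|\Psi\circ q-v\|_{\infty}<2\nu$ and with the following property: if $I$ is a set of more than $\dim Q+1$ coordinates, $\lambda$ is in $\C$ and $\Psi(\xi)|_{I}=\lambda\Psi(\xi')|_{I}$, then $\xi=\xi'$.
\end{lemma}

\begin{proof}
By compactness, $v$ varies by less than $\nu$ on the preimage of any sufficiently small set. A partition of unity gives $\Psi_{0}$ on $Q$ with $\|\Psi_{0}\circ q-v\|_{\infty}<\nu$. Approximate it by a map $\Psi$ which is affine on the simplices of a subdivision, with values $\Psi_{i}$ at the vertices. In barycentric coordinates, the equation in the statement is
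\[
\sum_{i}(\xi_{i}-\lambda\xi'_{i})\Psi_{i}|_{I}=0 .
\]
If all the coefficients vanish, then $\lambda=1$ and $\xi=\xi'$. Otherwise, for fixed $(\xi,\xi',\lambda)$, it confines $(\Psi_{i})$ to a subspace of real codimension $2|I|$. The triples form a semialgebraic set of dimension at most $2\dim Q+2<2|I|$. So almost every choice of $(\Psi_{i})$ has the required property.
\end{proof}

Let $s^{*}$ and $\mathcal{U}$ be as in Proposition \ref{prop:markers}. For $\epsilon>0$, let $\mathcal{U}_{\epsilon}$ consist of those $t$ in $\mathcal{U}$ for which $\Phi_{s^{*}+t}(x)=\Phi_{s^{*}+t}(y)$ implies $d(x,y)<\epsilon$. By compactness, it is open. Theorem \ref{thm:whitney} therefore follows from the Baire category theorem and the next result.

\begin{prop}
For each $\epsilon>0$, the set $\mathcal{U}_{\epsilon}$ is dense in $\mathcal{U}$.
\end{prop}

\begin{proof}
Fix $t$ in $\mathcal{U}$ and $\nu>0$, and put $\tilde{s}=s^{*}+t$.

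We first decide what is to be written on a large square. Let $\hat{X}$ be the space of pairs $(x,e)$, where $e$ is a unit vector in $L_{x}$. Choose a continuous map $\iota:\hat{X}\rightarrow[0,1]^{m}$ which is injective on each fibre. Choose a multiple $R_{0}$ of $\ell$ with $m<\eta R_{0}^{2}$, and let $\Gamma_{1}$ be the set of centres of the squares of side $\ell$ which tile $Q_{R_{0}}$. There is $0<\epsilon'\leq\epsilon$ such that, if $d(x,x')<\epsilon'$ and $\iota(x,e)=\iota(x',e')$, then
\begin{equation}
\label{eq:osc}
\big\|\tilde{s}^{x}(\gamma)/e-\tilde{s}^{x'}(\gamma)/e'\big\|_{\infty}<\nu\qquad\text{for all }\gamma\text{ in }\Gamma_{1}.
\end{equation}
Choose also a continuous map $E:X\rightarrow\C^{k}$ such that $E(x)=E(y)$ implies $d(x+z,y+z)<\epsilon$ for $|z|\leq 1$.

Let $R\geq 3$ be a large multiple of $R_{0}$, with $2k+1<\eta R^{2}$. By the definition of mean dimension, there is a map $p:X\rightarrow P$ to a complex of dimension less than $(\mdim(X)+\eta)R^{2}$ such that $p(x)=p(y)$ implies $d(x+z,y+z)<\epsilon'$ on $Q_{R}$. Let $\Gamma_{0}$ be the set of centres of the squares of side $R_{0}$ which tile $Q_{R}$. The set $\Gamma=\Gamma_{0}+\Gamma_{1}$ is a grid with $\ell^{-2}R^{2}$ points. For $(x,e)$ in $\hat{X}$ and $\gamma=\gamma_{0}+\gamma_{1}$ in $\Gamma$, let
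\[
e_{\gamma}=\tau(x+\gamma_{0},\gamma_{1})\tau(x,\gamma_{0})e\in L_{x+\gamma}.
\]
On $Z=\hat{X}\times[-1,1]^{2k}$ define
\begin{eqnarray*}
v(x,e,\xi)&=&\big(\tilde{s}(x+\gamma)/e_{\gamma}\big)_{\gamma\in\Gamma},\\
q(x,e,\xi)&=&\Big(p(x),\ \big(\iota(x+\gamma_{0},\tau(x,\gamma_{0})e)\big)_{\gamma_{0}\in\Gamma_{0}},\ \xi\Big).
\end{eqnarray*}
The map $q$ takes values in a complex $Q$, a product of $P$ and a cube, with
\begin{equation}
\label{eq:dim}
\dim Q+1<(\mdim(X)+3\eta)R^{2}<(N+1)(\ell^{-2}-2\eta)R^{2}.
\end{equation}
By \eqref{eq:osc}, Lemma \ref{lemma:position} applies. It gives a map $\Psi=(\Psi_{\gamma})_{\gamma\in\Gamma}$, where each $\Psi_{\gamma}$ takes values in $\C^{N+1}$.

Points of the open set $O=V'+B(0,\ell)$ will not be used, because they are too near $S$. Each $\Lambda_{O}(x)$ is covered by discs of radius $2\ell$ whose centres are $M_{0}$-separated. Each such disc contains fewer than $30$ points of $\Gamma$ and, as $R$ is large, at most $2R^{2}M_{0}^{-2}$ of them meet $Q_{R}$. Hence
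\begin{equation}
\label{eq:lost}
\#\{\gamma\in\Gamma\mid x+\gamma\in O\}\leq\eta R^{2}\qquad\text{for all }x\text{ in }X.
\end{equation}

Next we place the squares in the orbits. Choose $\theta>0$ with $3\theta<(1-2\theta)R^{-2}$, and let $M$ be given by Lemma \ref{lemma:tess}. By freeness, there is $r_{1}<r_{0}$ such that, for
\[
S_{1}=\{x\in S\mid d(x,x_{1})<r_{1}\},
\]
all the sets $\Lambda_{S_{1}}(x)$ are $M$-separated. Let $f:[0,r_{1})\rightarrow[0,\infty)$ be continuous, vanish on $[0,r_{1}/2]$ and tend to infinity at $r_{1}$. Put
\[
\mathcal{P}(x)=\big\{\big(\lambda,f(d(x+\lambda,x_{1}))\big)\ \big|\ \lambda\in\Lambda_{S_{1}}(x)\big\}.
\]
The points of height $0$ are uniformly dense in $\C$, so Lemma \ref{lemma:tess} provides $H$ and $D$ which serve for all $x$. We abbreviate $\delta_{u}(z,-H)$ to $\delta_{u}(z)$. By the compactness of $S$ and Hurwitz's theorem, the points of $\mathcal{P}(x)$ move continuously with $x$, and appear or disappear only at infinity. The fraction defining $\delta_{u}$ tends to infinity with $|u'|$. So $\delta_{u}(z)$ varies continuously with $x$, $u$ and $z$.

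A \emph{block centre} of $x$ is a point $b$ of $\lambda+R\Z^{2}$ with $\delta_{u}(b)\geq R$, where $u$ is a point of $\mathcal{P}(x)$ and $\lambda$ is its projection to $\C$. The point $u$ is determined by $b$. We call $\delta_{u}(b)$ the \emph{depth} of $b$, and $b+Q_{R}$ a \emph{block}. As $\delta_{u}>0$ on this block, the blocks of $x$ have disjoint interiors. Every $z$ with $\delta_{u}(z)\geq 2R$ lies in a block, and every $z$ with $\delta_{u}(z)\geq 5R$ lies in a block whose centre has depth at least $4R$. By Lemma \ref{lemma:tess}, a large disc $B(0,T)$ contains at least $(1-2\theta)R^{-2}\pi T^{2}$ centres of depth at least $4R$.

Let $\Omega$ be the set of $x$ for which $0$ is a block centre. By the first part of Lemma \ref{lemma:tess}, it is a finite disjoint union of translates of compact subsets of $S$. Since $s_{0}$ does not vanish on $S$, there is a continuous unit frame $e(x)$ of $L$ over $\Omega$.

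We turn to the points not covered by blocks. Let $\omega\geq 0$ be a continuous function on $\R$, positive on $[-1,2R+1]$ and supported in $[-2,2R+2]$. Define
\[
F_{x}(\zeta)=\sum_{u=(\lambda,h)\in\mathcal{P}(x)}\ \sum_{z\in\lambda+\Z^{2}}\frac{\omega(\delta_{u}(z))\,E(x+z)}{(\zeta-z)^{3}},
\]
so that $F_{x+b}(\zeta)=F_{x}(\zeta+b)$. Let $Y(x)$ be the set of those $z$ which occur with $\omega(\delta_{u}(z))>0$. By the first part of Lemma \ref{lemma:tess}, the number of such pairs $(u,z)$ with $z$ in a given unit disc is uniformly bounded. For each $u$, the unit squares centred at these points $z$ have disjoint interiors and lie in $\{|\delta_{u}|\leq 5R\}$. So, by the second part, $Y(x)$ has at most $\theta\pi(T+1)^{2}$ points in a large disc $B(0,T)$.

A block centre of depth at least $3R$ is at distance at least $1$ from $Y(x)$; this follows from the Lipschitz property and the inequality $\delta_{u'}\leq-\delta_{u}$. Hence the series for $F_{x}(0)$ converges uniformly, and is continuous, on the set of $x$ in $\Omega$ for which $0$ has depth at least $3R$. Multiply $F_{x}(0)$ by a small continuous function of the depth, which vanishes for depths at most $3R$ and is positive for depths at least $4R$. This gives a continuous map $\xi:\Omega\rightarrow[-1,1]^{2k}\subset\C^{k}$. Put $\bar{q}(x)=q(x,e(x),\xi(x))$.

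We can now make the perturbation. The set
\[
\Sigma=S\cup\big((\Omega+\Gamma)\setminus O\big)
\]
is a disjoint union of two compact sets. Each $\Lambda_{\Sigma}(x)$ is $\ell$-separated, and is the union of a grid and an $M_{0}$-separated set. A point of $\Omega+\Gamma$ is uniquely of the form $x+\gamma$. Define a continuous section $t'$ of $L\otimes\C^{N+1}$ over $\Sigma$ by $t'=0$ on $S$ and
\[
t'(x+\gamma)=\Psi_{\gamma}(\bar{q}(x))\,e(x)_{\gamma}-\tilde{s}(x+\gamma),\qquad x\in\Omega,\ x+\gamma\notin O .
\]
Each component has norm less than $2\nu$. By Theorem \ref{thm:interp}, $t'$ extends to an element of $H_{S}^{N+1}$ of norm at most $C\nu$, where $C$ depends only on $\kappa,\ell,r$ and $N$. In particular, it does not depend on $\nu$. For small $\nu$, then, $t+t'$ is in $\mathcal{U}$ and is as close to $t$ as we please.

It remains to check that $t+t'$ is in $\mathcal{U}_{\epsilon}$. Suppose that $\Phi_{\tilde{s}+t'}(x)=\Phi_{\tilde{s}+t'}(y)$. By the first part of Proposition \ref{prop:markers}, $\mathcal{P}(x)=\mathcal{P}(y)$. So $x$ and $y$ have the same blocks, and $Y(x)=Y(y)$. Let $b$ be a block centre. The maps $J_{z}$ of the second part carry the frames $e(x+b)_{\gamma}$ to multiples of the frames $e(y+b)_{\gamma}$, with a factor independent of $\gamma$. Hence there is a constant $\lambda$ with
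\[
\Psi_{\gamma}(\bar{q}(y+b))=\lambda\Psi_{\gamma}(\bar{q}(x+b))
\]
for all $\gamma$ such that neither $x+b+\gamma$ nor $y+b+\gamma$ is in $O$. By \eqref{eq:lost}, this covers at least $(N+1)(\ell^{-2}-2\eta)R^{2}$ coordinates. From \eqref{eq:dim} and Lemma \ref{lemma:position} we conclude that $\bar{q}(x+b)=\bar{q}(y+b)$.

Thus $p(x+b)=p(y+b)$ at every block centre, and $F_{x}(b)=F_{y}(b)$ at every centre of depth at least $4R$. By the choice of $\theta$, Lemma \ref{lemma:jensen} applies to each component of $F_{x}-F_{y}$. The coefficient at a point $z$ of $Y(x)$ is a positive multiple of $E(x+z)-E(y+z)$, so this difference is zero.

Finally, choose $u$ in $\mathcal{P}(x)$ with $\delta_{u}(0)\geq 0$. If $\delta_{u}(0)\geq 2R$, then $0$ lies in a block and $d(x,y)<\epsilon'$ by the choice of $p$. If $\delta_{u}(0)<2R$, there is a point $z$ of $Y(x)$ with $|z|\leq 1$, and $d(x,y)<\epsilon$ by the choice of $E$.
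\end{proof}

This establishes Theorem \ref{thm:whitney}, and with it Theorem \ref{thm:main}.

\section{Optimality of the constant}

We prove Theorem \ref{thm:sharp}. We use the following theorem of Jin, Park and Qiao \cite{JPQ}, which extends an example of Lindenstrauss and Tsukamoto \cite{LT}: for every countably infinite amenable group $G$ and integer $D\geq 1$, there is a minimal action of $G$ of mean dimension $D/2$ which does not embed in the shift on $([0,1]^{D})^{G}$.

Let $f:\C\rightarrow\CP^{1}\subset\CP^{N}$ be a non-constant elliptic function, rescaled so that $|df|<1$. Choose a lattice $\Lambda$ of periods for which the degree $k$ of $f$ on $\C/\Lambda$ exceeds $N/\epsilon$, and let $A$ be the area of $\C/\Lambda$. Let $X_{0}$ be the minimal $\Lambda$-space given by the theorem for $D=2(N+1)k+2N$. All points of a minimal action of an abelian group have the same stabilizer, and a non-zero stabilizer would make the mean dimension zero. So the action on $X_{0}$ is free, and its suspension $X=(X_{0}\times\C)/\Lambda$ is a system. Composing $f$ with the factor map from $X$ to $\C/\Lambda$ gives a strict map $\Phi:X\rightarrow\B^{1}$, with $\rho(\Phi)=k/A$ and $\Phi(x)=f$ for $x$ in $X_{0}$.

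To bound $\mdim(X)$, we use the theorem of \cite{GLT} that a free, minimal $\Z^{2}$-action has a compatible metric whose lower metric mean dimension equals its mean dimension. Give $X_{0}$ such a metric, and embed it isometrically in a Banach space. Take a Lipschitz partition of unity on $\C/\Lambda$ subordinate to small discs, and lift each disc to $\C$ to trivialize $X$ over it. The torus coordinate, together with the products of the partition functions with the corresponding $X_{0}$-coordinates, defines a metric on $X$. For this metric and any finite set $F\subset\Lambda$, the number of balls of radius $C\nu$ needed to cover the $F$-orbit segments of $X$ is at most $C\nu^{-2}$ times the number of balls of radius $\nu$ needed for the $(F+F_{0})$-orbit segments of $X_{0}$. Here $C$ and the finite set $F_{0}$ are fixed. Mean dimension is bounded by lower metric mean dimension \cite{LW}, so the action of $\Lambda$ on $X$ has mean dimension at most $D/2$. Therefore
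\[
\mdim(X)\leq\frac{(N+1)k+N}{A}<(N+1+\epsilon)\rho(\Phi).
\]

Choose linear homogeneous coordinates on $\CP^{N}$ whose $N+1$ coordinate hyperplanes meet $\CP^{1}$ in distinct regular values of $f$, all different from $f(0)$. If a curve $g=[g_{0}:\cdots:g_{N}]$ is uniformly close to $f$, then $g_{j}$ has one simple zero near each zero of $f_{j}$, and no others. These zeros and the value $g(0)$ determine $g$. Indeed, if $\hat{g}$ is another such curve with the same zeros, then $g_{j}\hat{g}_{0}/(g_{0}\hat{g}_{j})$ is entire. It is bounded outside small disjoint discs around the zeros, hence bounded, hence constant; and the constant is $1$ if $g(0)=\hat{g}(0)$.

For each $\lambda$ in $\Lambda$, record the displacements of the $(N+1)k$ zeros belonging to the corresponding fundamental domain, and the affine coordinates of $g(\lambda)$. These are $D$ bounded real numbers, which depend continuously and equivariantly on $g$. So an embedding of $X$ in $\B^{N}$ close to $\Phi$ would restrict to give an embedding of $X_{0}$ in $([0,1]^{D})^{\Lambda}$. There is no such embedding, and Theorem \ref{thm:sharp} is proved.

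\end{document}
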